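# A short proof of the $L^p$ theorem for wave operators of finite rank perturbations of the Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Huang, Soffer and Wu proved $L^p$ bounds for the wave operators of $-\Delta+\sum_j\langle\cdot,\varphi_j\rangle\varphi_j$ in all dimensions, with an endpoint dichotomy in dimensions one and two. We give a short proof of their full theorem, based on the kernel $(|x|^2-|y|^2+i0)^{1-d}$ and Wiener's lemma. The proof lowers the required decay exponent from $\delta>d+2$ to $\delta>\max(d,2)$, which is optimal for $d\ge3$. It also settles the remaining endpoint $d=2$, $p=\infty$.

## 1. Introduction

Let $H_0=-\Delta$ on $L^2(\mathbb R^d)$ and $R_0(z)=(H_0-z)^{-1}$. Put
$$H=H_0+V,\qquad V=\sum_{j=1}^N\langle\cdot,\varphi_j\rangle\varphi_j,\qquad W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}.$$
Since $V$ has finite rank, the limits exist by the Kato–Rosenblum theorem [13].

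Fix $\delta>\max(d,2)$ and let $m=\lfloor d/2\rfloor$. Let $\mathcal X$ be the space of $\phi\in C^m(\mathbb R^d)$ with
$$|\partial^\alpha\phi(x)|\lesssim\langle x\rangle^{-\delta},\qquad|\alpha|\le m.$$
For $d=1$ we require only measurability in place of continuity. For $\phi,\psi\in\mathcal X$ and $\eta\in\mathbb R^d\setminus\{0\}$, set
$$F_{\phi,\psi}(\eta)=\langle R_0(|\eta|^2+i0)\phi,\psi\rangle.$$
Let $F$ be the matrix with entries $F_{jk}=F_{\varphi_k,\varphi_j}$.

**Theorem.** *Let $\varphi_1,\dots,\varphi_N\in\mathcal X$ be real, and suppose that $\det(I+F(\eta))\ne0$ for all $\eta\neq0$.*

*(a) If $d\ge3$, or if $\int\varphi_j=0$ for every $j$, then $W_\pm$ are bounded on $L^p$ for $1\le p\le\infty$.*

*(b) If $d\le2$ and $\int\varphi_j\ne0$ for some $j$, then $W_\pm$ are bounded on $L^p$ for $1<p<\infty$ and are of weak type $(1,1)$. They are unbounded on $L^1$ and on $L^\infty$.*

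Bounds on $L^p$ are understood for functions in $L^2\cap L^p$. Orthonormality is not assumed, so positive coupling constants can be absorbed in the $\varphi_j$.

### Previous results

The $L^p$ theory of wave operators began with Yajima [11]. Nier and Soffer [9] treated rank one perturbations for $d\ge3$ and $1<p<\infty$.

The best previous result is that of Cheng, Huang, Soffer and Wu [2, Theorems 1.1–1.3]. They proved the theorem above, except for $p=\infty$ in (b) when $d=2$, assuming $\delta>d+2$ and $|\det(I+F)|\ge c_0>0$. To my knowledge theirs is the only earlier proof. It splits into low and high energies and treats $d=1$, $2$, $3$ and $d\ge4$ separately. It uses differentiated resolvent expansions, oscillatory integral estimates, and a block inversion at zero energy.

For multiplicative potentials, the endpoint problems in dimensions one and two were recently settled by Huang and Yao [8] and by Cheng, Miao and Yao [3], also by means of threshold expansions.

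### What is new

The main contribution is the proof. It has no energy splitting and never differentiates a resolvent in the energy. For $d\ge2$ we write $I-W_-$ as a finite sum of first Born terms composed with Fourier multipliers. One explicit kernel controls both factors (Propositions 3 and 4). Cramer's rule and Wiener's lemma then replace the threshold inversion. Dimension one is a direct calculation, and all the counterexamples come from one divergent integral.

The weaker decay assumption and the unboundedness on $L^\infty(\mathbb R^2)$ are also new.

Several ideas are borrowed.

- Separating off a Fourier multiplier follows [9, 5].
- For $d=2$, formula (4) below and its link with the Hilbert transform in $|x|^2$ appear in [12, 2]. The maximal Hilbert transform is used similarly in [7].
- Wiener-type lemmas were applied to wave operators in [6, 1].
- The reduction to a single nonzero mean is from [2].
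- Test functions with a shrinking hole in their Fourier support are used in [4].

### Notation and standard facts

We write $\langle f,g\rangle=\int f\bar g$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. The Fourier multiplier with symbol $q$ is $q(D)$. The space $\mathcal D=\{f:\hat f\in C_c^\infty(\mathbb R^d\setminus\{0\})\}$ is dense in $L^2$. Fix an even $\chi\in C_c^\infty(-1,1)$ that equals $1$ on $[-\frac12,\frac12]$ and is nonincreasing on $[0,1]$.

For a function $g$ on $\mathbb R^d$, put $g^\sharp(u)=0$ for $u\le0$, and for $u>0$ put
$$g^\sharp(u)=\tfrac12u^{d/2-1}\int_{S^{d-1}}g(\sqrt u\,\omega)\,d\omega .$$
Thus $\int b(|x|^2)g(x)\,dx=\int b\,g^\sharp\,du$.

We use four classical facts.

**Privalov's theorem** [13, Ch. 1]. If $b\in L^1(\mathbb R)$ is Hölder continuous near $E_0$, then $\int b(E)(E-z)^{-1}dE$ extends continuously from $\operatorname{Im}z>0$ to a real neighbourhood of $E_0$.

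**Wiener's lemma.** Let $\mathcal A=\mathbb C+\mathcal FL^1(\mathbb R^d)$, with norm $\|c+\hat k\|=|c|+\|k\|_1$. An element of this Banach algebra that vanishes nowhere on $\mathbb R^d\cup\{\infty\}$ is invertible. Note that $q(D)$ is bounded on every $L^p$ if $q\in\mathcal A$. Also, the Sobolev space $H^1(\mathbb R)$ lies in $\mathcal FL^1(\mathbb R)$, by Cauchy–Schwarz.

**Schur's test.** A kernel $T$ is *admissible* if its Schur norm $\sup_x\int|T|\,dy+\sup_y\int|T|\,dx$ is finite. It then defines a bounded operator on every $L^p$, $1\le p\le\infty$.

**The Hilbert transform** [10, Ch. II]. The Hilbert transform and its maximal version
$$\mathcal H^*b(u)=\sup_{\varepsilon>0}\Big|\int_{|u-v|>\varepsilon}\frac{b(v)}{u-v}\,dv\Big|$$
are bounded on $L^p(\mathbb R)$ for $1<p<\infty$ and are of weak type $(1,1)$.

## 2. The stationary formula

Since $W_+f=\overline{W_-\bar f}$, we consider only $W=W_-$. An orthogonal transformation of $(\varphi_1,\dots,\varphi_N)$ changes neither $V$ nor $\det(I+F)$. We may therefore assume
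$$\hat\varphi_1(0)=\mu,\qquad\hat\varphi_j(0)=0\quad(j\ge2).$$
Case (b) is then the case $d\le2$, $\mu\ne0$.

If $\phi\in\mathcal X$, then $\hat\phi$ is Hölder continuous, and Lipschitz when $d=1$. For $\phi,\psi\in\mathcal X$,
$$\langle R_0(z)\phi,\psi\rangle=(2\pi)^{-d}\int\frac{(\hat\phi\,\overline{\hat\psi})^\sharp(E)}{E-z}\,dE.\tag{1}$$
By Privalov's theorem, the boundary value $F_{\phi,\psi}(\eta)$ exists and is attained locally uniformly in $\eta\ne0$. Put
$$G=(I+F)^{-1},\qquad q_j=\sum_kG_{jk}\overline{\hat\varphi_k}.$$

**Lemma 1.** *For $f\in\mathcal D$ and Schwartz $g$,*
$$\langle(I-W)f,g\rangle=(2\pi)^{-d}\sum_j\int F_{\varphi_j,g}\,q_j\,\hat f\,d\eta.\tag{2}$$

*Proof.* Duhamel's formula and Abel summation give
$$(I-W)f=\lim_{\varepsilon\downarrow0}i\int_0^\infty e^{-\varepsilon t}e^{-itH}Ve^{itH_0}f\,dt=\lim_{\varepsilon\downarrow0}(2\pi)^{-d}\sum_k\int(H-z)^{-1}\varphi_k\;\overline{\hat\varphi_k(\eta)}\hat f(\eta)\,d\eta,$$
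where $z=|\eta|^2+i\varepsilon$. Let $M(z)$ be the identity plus the matrix with $(j,k)$ entry $\langle R_0(z)\varphi_k,\varphi_j\rangle$. Then $M(z)\to I+F(\eta)$ uniformly on $\operatorname{supp}\hat f$. Since $(H-z)R_0(z)\varphi_k=\sum_jM_{jk}\varphi_j$, for small $\varepsilon$ we have
$$(H-z)^{-1}\varphi_k=\sum_j(M^{-1})_{jk}R_0(z)\varphi_j.$$
Pair with $g$ and let $\varepsilon\downarrow0$. ∎

For $d=1,2$, the operator $R_0(\lambda^2+i0)$ is convolution with
$$\Gamma_\lambda(x)=\frac i{2\lambda}e^{i\lambda|x|}\quad(d=1),\qquad\Gamma_\lambda(x)=\frac i4\mathsf H_0^{(1)}(\lambda|x|)\quad(d=2),$$
where $\mathsf H_0^{(1)}$ is the Hankel function. We have $|\Gamma_\lambda(x)|\lesssim|x|^{-(d-1)/2}$, locally uniformly in $\lambda>0$. In these dimensions (2) therefore reads
$$(I-W)f(x)=(2\pi)^{-d}\sum_j\int(\Gamma_{|\eta|}*\varphi_j)(x)\,q_j(\eta)\hat f(\eta)\,d\eta,\tag{3}$$
and the right side is continuous in $x$.

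## 3. The first Born term

In this section $d\ge2$. The operator $U_t=e^{-itH_0}$ is convolution with $(4\pi it)^{-d/2}e^{i|x|^2/4t}$. For $\phi,\psi\in L^1$ define
$$T_{\phi,\psi}(x,y)=i\int_0^\infty U_t\phi(x)\,\overline{U_t\psi(y)}\,dt,$$
whenever the integral converges absolutely. Insert the factor $e^{-\varepsilon/4t}$ and substitute $s=1/4t$. Since $\int_0^\infty s^{d-2}e^{is\zeta}ds=(d-2)!\,(i/\zeta)^{d-1}$ for $\operatorname{Im}\zeta>0$, we obtain
$$T_{\phi,\psi}(x,y)=c_d\lim_{\varepsilon\downarrow0}\iint\frac{\phi(x')\overline{\psi(y')}\,dx'\,dy'}{(|x-x'|^2-|y-y'|^2+i\varepsilon)^{d-1}},\qquad c_d=\frac{i^d(d-2)!}{4\pi^d}.\tag{4}$$

We also have $R_0(z)=i\int_0^\infty e^{itz}U_t\,dt$ for $\operatorname{Im}z>0$. Hence, for $\phi,g\in\mathcal X$ and bounded $q$ with compact support in $\mathbb R^d\setminus\{0\}$,
$$\int F_{\phi,g}\,q\,d\eta=i\int_0^\infty\langle U_t\phi,g\rangle\Big(\int e^{it|\eta|^2}q(\eta)\,d\eta\Big)dt,\tag{5}$$
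provided the $t$-integral converges absolutely.

A *bump* is a $C^m$ function supported in the unit ball, with $C^m$ norm at most $1$.

**Lemma 2.** *For every bump $\phi$,*
$$\int_0^\infty|U_t\phi(x)|^2dt\lesssim\langle x\rangle^{1-d}.$$

*Proof.* For $|x|\le2$ we use the usual proof of Kato smoothing. Write
$$U_t\phi(x)=(2\pi)^{-d}\int e^{-itE}(e^{ix\cdot\xi}\hat\phi)^\sharp(E)\,dE.$$
Plancherel's theorem in $E$ and Cauchy–Schwarz on the sphere give
$$\int_0^\infty|U_t\phi(x)|^2dt\lesssim\int|\xi|^{d-2}|\hat\phi|^2d\xi\lesssim1,$$
because $0\le d-2\le2m$. This computation is valid for smooth $\phi$, and the inequality extends by mollification and Fatou's lemma.

For $r=|x|\ge2$, put $a=(\phi(x+\cdot))^\sharp$. It is supported in $[(r-1)^2,(r+1)^2]$, an interval of length $4r$. In its defining integral, only a cap of area $O(r^{1-d})$ contributes, and each $u$-derivative gains a factor $O(r^{-1})$. Thus $|a^{(k)}|\lesssim r^{-1-k}$ for $k\le m$.

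With $s=1/4t$ we have $|U_t\phi(x)|=(s/\pi)^{d/2}|\hat a(-s)|$. Since $(rs)^{d-2}\le1+(rs)^{2m}$,
$$\int_0^\infty|U_t\phi(x)|^2dt\lesssim\int_0^\infty s^{d-2}|\hat a(-s)|^2ds\lesssim r^{2-d}\big(\|a\|_2^2+r^{2m}\|a^{(m)}\|_2^2\big)\lesssim r^{1-d}.\qquad∎$$

For $d=2$ define
$$K(x,y)=\frac{\mathbf 1\{||x|^2-|y|^2|>1+|x|\}}{|x|^2-|y|^2}.$$
Then $|Kf(x)|\le\mathcal H^*f^\sharp(|x|^2)$. In the plane, $\|f^\sharp\|_p\lesssim\|f\|_p$, and $x\mapsto|x|^2$ carries Lebesgue measure to $\pi\,du$. Hence $K$ is bounded on $L^p$ for $1<p<\infty$ and is of weak type $(1,1)$.

**Proposition 3.** *Let $\phi,\psi\in\mathcal X$. Then $\sup_{x,y}\int_0^\infty|U_t\phi(x)U_t\psi(y)|\,dt<\infty$. If $d\ge3$, the kernel $T_{\phi,\psi}$ is admissible. If $d=2$, the kernel $T_{\phi,\psi}-c_2\hat\phi(0)\overline{\hat\psi(0)}K$ is admissible.*

*Proof.* For bumps we have
$$|T_{\phi,\psi}(x,y)|\lesssim\langle|x|+|y|\rangle^{1-d}\langle|x|-|y|\rangle^{1-d}.\tag{6}$$
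If $||x|-|y||\le3$, this follows from Lemma 2 and Cauchy–Schwarz. Otherwise it follows from (4), because on the supports
$$\big||x-x'|^2-|y-y'|^2\big|\ge\tfrac19\big||x|^2-|y|^2\big|.$$
Also, polar coordinates show that
$$(|x|+|y|)^{1-d}\,v(|x|-|y|)\quad\text{has Schur norm }\lesssim\|v\|_{L^1(\mathbb R)}.\tag{7}$$

A periodic partition of unity writes any element of $\mathcal X$ as a sum of bumps translated by points $a\in d^{-1}\mathbb Z^d$, with coefficients $O(\langle a\rangle^{-\delta})$. Since $\delta>d$, Lemma 2 gives the first assertion. For the others, it suffices to let $\phi,\psi$ be bumps translated by $a,b$, and to bound the relevant Schur norm by $O(\log R)$, where $R=2+|a|+|b|$.

For such $\phi,\psi$, the bound (6) holds with $x-a$ and $y-b$ on the right. These translations preserve Schur norms. So (7) finishes the proof when $d\ge3$.

Let $d=2$. The indicator in $K$ equals $1$ when $||x|-|y||\ge2$, and always $|K|\le(1+|x|)^{-1}$. Thus $K$ also satisfies the bound (6).

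On the region $||x|-|y||<2R$ we have $||x-a|-|y-b||<3R$. By (6) and (7), the restrictions of $T_{\phi,\psi}$ and $K$ to this region have Schur norms $O(\log R)$.

On the region $||x|-|y||\ge2R$, apply the mean value theorem in (4), where $|x'|+|y'|\le R$. It gives
$$\big|T_{\phi,\psi}-c_2\hat\phi(0)\overline{\hat\psi(0)}K\big|\lesssim\frac R{(|x|+|y|)(|x|-|y|)^2}.$$
By (7), this part has Schur norm $O(1)$. ∎

## 4. The multipliers

Define
$$L(\eta)=|\eta|^{-1},\quad\gamma=\tfrac i2\quad(d=1);\qquad L(\eta)=\log(1+|\eta|^{-2}),\quad\gamma=\tfrac1{4\pi}\quad(d=2).$$
For $d\ge3$ put $L=\gamma=0$.

When $d=2$ we have $L\in L^2$ and $L=\int_0^\infty(1-e^{-t})e^{-t|\eta|^2}\,dt/t$. So $\check L$ is locally integrable, and the bound $e^{-t}\le1/t$ gives
$$\check L(y)=\int_0^\infty(1-e^{-t})\frac{e^{-|y|^2/4t}}{4\pi t^2}\,dt=\frac1{\pi|y|^2}+O(|y|^{-4}).\tag{8}$$

**Proposition 4.** *For $\phi,\psi\in\mathcal X$, the function $F_{\phi,\psi}-\gamma\hat\phi(0)\overline{\hat\psi(0)}L$ belongs to $\mathcal FL^1(\mathbb R^d)$.*

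*Proof.* Let $w(x)=\int\phi(x+z)\overline{\psi(z)}\,dz$, so that $\hat w=\hat\phi\overline{\hat\psi}\in L^1$. Sharing derivatives between the two factors gives $w\in C^{2m}$, with $|\partial^\alpha w|\lesssim\langle x\rangle^{-\delta}$ for $|\alpha|\le2m$. Note that $2m\ge d-1$.

If $d=1$, then $F_{\phi,\psi}(\eta)=\int\Gamma_{|\eta|}w\,dx$. Hence
$$F_{\phi,\psi}(\eta)-\gamma\hat w(0)L(\eta)=\int|x|\,w(x)\,\kappa(x\eta)\,dx,\qquad\kappa(\eta)=\frac{i(e^{i|\eta|}-1)}{2|\eta|}\in H^1(\mathbb R).$$
Dilations preserve the $\mathcal FL^1$ norm and $|x|w\in L^1$, so the claim follows.

Let $d\ge2$ and $f\in\mathcal D$. Both $\langle U_t\phi,\psi\rangle=U_tw(0)$ and $U_tf(0)$ are $O(\langle t\rangle^{-d/2})$. So (5) and (4) give
$$(2\pi)^{-d}\int F_{\phi,\psi}\overline{\hat f}\,d\eta=T_{w,f}(0,0)=\lim_{\varepsilon\downarrow0}\langle k_\varepsilon,f\rangle,\qquad k_\varepsilon(y)=c_d\int\frac{w(x)\,dx}{(|x|^2-|y|^2+i\varepsilon)^{d-1}}.$$
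It suffices to show that $k_\varepsilon-\gamma\hat w(0)\check L$ converges in $L^1$. We show that it converges for $y\ne0$ and has an integrable majorant independent of $\varepsilon\in(0,1]$.

Write $r=|x|$, $\rho=|y|$ and $h=\frac12\min(\rho,\rho^2)$. Split $k_\varepsilon$ into a near and a far part using the cutoff $\chi((r^2-\rho^2)/h)$.

*The near part* equals
$$c_d\,h^{2-d}\int\frac{\chi(\sigma)\,w^\sharp(\rho^2+h\sigma)}{(\sigma+i\varepsilon/h)^{d-1}}\,d\sigma.$$
Here $u=\rho^2+h\sigma$ is comparable to $\rho^2$. Each $u$-derivative of $w^\sharp$ costs a factor $O(\rho^{-1}+\rho^{-2})=O(1/h)$. So the numerator has $C^{d-1}$ norm $O(\rho^{d-2}\langle\rho\rangle^{-\delta})$ as a function of $\sigma$.

The integral is bounded by a constant times this norm. This is immediate if $\varepsilon\ge h$. Otherwise, integrate by parts $d-1$ times to reach the kernel $\log(\sigma+i\varepsilon/h)$, which is bounded in $L^1(-1,1)$ and converges there as $\varepsilon\downarrow0$. Thus the near part converges, and it is dominated by
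$$C\min(\rho,1)^{2-d}\langle\rho\rangle^{-\delta}\in L^1(dy).$$

*The far part* converges for $y\ne0$, since $|r^2-\rho^2|\ge h/2$ on its support. This inequality also implies
$$|r-\rho|\ge\min(r,1)/24.\tag{9}$$
Indeed, either $|r-\rho|\ge r/2$, or $\rho\ge r/2$ and then $|r-\rho|\ge h/(6\rho)$.

For $d\ge3$, the $y$-integral of $|r^2-\rho^2|^{1-d}$ over the region (9) is $O(\min(r,1)^{2-d})$. This is integrable against $|w(x)|\,dx$, as required.

For $d=2$, the far part minus $\gamma\hat w(0)\check L$ is
$$\int w(x)\left[\frac{1-\chi((r^2-\rho^2)/h)}{4\pi^2(\rho^2-r^2-i\varepsilon)}-\frac{\check L(y)}{4\pi}\right]dx.$$
On $\rho\le2r+2$, estimate the two terms separately. By (8) and (9), the bracket has a majorant whose $y$-integral is $O(1+|\log r|)$. On $\rho>2r+2$ the cutoff vanishes, and by (8) the bracket is $O((1+r^2)\rho^{-4})$, whose $y$-integral is $O(1)$. Since $(1+|\log r|)w\in L^1$, the proof is complete. ∎

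For $d\le2$ put $\ell=1/(1+L)$. Then $\ell(0)=0$ and $\ell L=1-\ell$.

**Proposition 5.** *All entries of $G$ lie in $\mathcal A$. In case (b), the entries of the first row and column lie in $\ell\mathcal A\subset\mathcal A$, and $G_{11}/\ell\to1/(\gamma\mu^2)$ as $\eta\to0$.*

*Proof.* Let $\phi\in\mathcal X$, and suppose that $d\ge3$ or $\hat\phi(0)=0$. Then $(|\hat\phi|^2)^\sharp$ is Hölder continuous across $E=0$. For $d=1$ this holds because $|\hat\phi(\xi)|^2/|\xi|$ is Lipschitz. By (1) and Privalov's theorem,
$$F_{\phi,\phi}(0)=\lim_{E\uparrow0}\langle R_0(E)\phi,\phi\rangle\ge0.\tag{10}$$

In case (a), the entries of $F$ lie in $\mathcal FL^1$. Applying (10) to linear combinations of the $\varphi_j$ gives $F(0)\ge0$ as a matrix. So $\det(I+F)$ vanishes nowhere, and it equals $1$ at infinity. Wiener's lemma and Cramer's rule give the claim.

In case (b), we first check that $\ell\in\mathcal A$. For $d=1$ we have $1-\ell=(1+|\eta|)^{-1}\in H^1(\mathbb R)$. For $d=2$, let $b=(1+|\eta|^2)^{-1}$. This is the Fourier transform of a probability density, so $\|b\|=1$. As in [10, Ch. V, §3], the binomial series gives $\|(1-b)^s\|\le2$ for $0\le s\le1$. Hence $\|(1-b)^s\|\le2^{s+1}$ for all $s\ge0$. Since $1-b=e^{-L}$ and $2<e$,
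$$\ell=\int_0^\infty e^{-s}(1-b)^s\,ds\in\mathcal A.$$

By Proposition 4, $F_{11}-\gamma\mu^2L$ and all other entries of $F$ lie in $\mathcal FL^1$. Let $F'$ be $F$ with its first row and column deleted; an empty determinant is $1$. Then
$$P:=\ell\det(I+F)\in\gamma\mu^2(1-\ell)\det(I+F')+\ell\mathcal A\subset\mathcal A.$$
By (10), $F'(0)\ge0$, so $P(0)=\gamma\mu^2\det(I+F'(0))\ne0$. Also $P(\infty)=1$, and $P\ne0$ elsewhere by hypothesis. Hence $1/P\in\mathcal A$.

Now $G=\ell\operatorname{adj}(I+F)/P$. Every cofactor lies in $\mathcal A+L\mathcal A$, so every entry of $G$ lies in $\mathcal A$. The cofactors of the first row and column do not involve $F_{11}$, so the corresponding entries lie in $\ell\mathcal A$. Finally, $G_{11}/\ell=\det(I+F')/P$, which gives the limit. ∎

## 5. Proof of the bounds

**Dimensions $d\ge2$.** For $f\in\mathcal D$ we have $G_{jk}(D)f\in L^1$ by Proposition 5. Apply (5) to each term of (2), with $q=G_{jk}\overline{\hat\varphi_k}\hat f$. The first assertion of Proposition 3 gives absolute convergence and justifies Fubini's theorem. We obtain
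$$I-W=\sum_{j,k}T_{\varphi_j,\varphi_k}\,G_{jk}(D).\tag{11}$$
Both sides are bounded on $L^2$, so the identity extends from $\mathcal D$ to $L^2$.

By Propositions 3 and 5, the right side is bounded on every $L^p$, apart from the term $c_2\mu^2KG_{11}(D)$ when $d=2$. That term vanishes in case (a). In case (b), it is bounded for $1<p<\infty$ and is of weak type $(1,1)$, because $K$ has these properties and $G_{11}\in\mathcal A$.

**Dimension one.** Let $\Pi_\pm$ be the multipliers with symbols $\mathbf 1_{\pm\eta>0}$, and put
$$Qf(x)=\frac1{2\pi}\int e^{i|\eta||x|}\hat f(\eta)\,d\eta=(\Pi_+f)(|x|)+(\Pi_-f)(-|x|).$$
Like the Hilbert transform, $Q$ is bounded for $1<p<\infty$ and is of weak type $(1,1)$. If $q\in H^1(\mathbb R)$ and $q(0)=0$, then $\mathbf 1_{\pm\eta>0}\,q\in H^1(\mathbb R)$, so $Q\,q(D)$ is bounded on every $L^p$.

Each $G_{jk}\overline{\hat\varphi_k}$ is such a $q$ times an element of $\mathcal A$. Indeed, by Proposition 5 we may take $q=\overline{\hat\varphi_k}$ if $\hat\varphi_k(0)=0$, and $q=\ell\,\overline{\hat\varphi_1}$ otherwise. Hence $Q\,q_j(D)$ is bounded on every $L^p$.

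Write $\varphi_j=\hat\varphi_j(0)\delta_0+\Phi_j'$, where $\delta_0$ is the Dirac mass and
$$\Phi_j(x)=\int_{-\infty}^x\varphi_j-\hat\varphi_j(0)\mathbf 1_{x>0}.$$
We have $\Phi_j\in L^1$ because $\delta>2$. Since $\Gamma_\lambda'(x)=-\frac12\operatorname{sgn}(x)e^{i\lambda|x|}$, formula (3) becomes
$$(I-W)f=\frac{i\mu}2\,Q\,(Lq_1)(D)f-\frac12\sum_j\Phi_j*\big(\operatorname{sgn}\cdot\,Q\,q_j(D)f\big).$$
The sum is bounded on every $L^p$. The first term is absent in case (a). In case (b), $Lq_1\in L\ell\mathcal A\subset\mathcal A$, so the first term is bounded for $1<p<\infty$ and is of weak type $(1,1)$. The identity extends to $L^2$ by density.

This proves all the positive assertions of the theorem.

## 6. Failure at the endpoints

Assume case (b), and put
$$\tau(\xi,\eta)=\sum_{j,k}\hat\varphi_j(\xi)\,G_{jk}(\eta)\,\overline{\hat\varphi_k(\eta)}.$$
This function is bounded, and
$$\gamma\,\tau(\xi,\eta)=\ell(\eta)(1+o(1))\qquad\text{as }\eta\to0,\text{ uniformly in }|\xi|\le|\eta|.\tag{12}$$
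Indeed, by Proposition 5 the term $j=k=1$ gives the main term, and terms with exactly one index equal to $1$ are $o(\ell)$. The remaining terms are $O(|\eta|^2)$ if $d=1$, and $O(|\eta|^\beta)$ for some $\beta>0$ if $d=2$. They are therefore $o(\ell)$ as well.

For $0<\varepsilon<1$, define $f_\varepsilon\in\mathcal D$ by
$$\hat f_\varepsilon(\eta)=\chi(|\eta|)-\chi(|\eta|/\varepsilon)\ge0.$$
By scaling, $\|f_\varepsilon\|_1\le C$. For $\nu\in\{0,e_1\}$, put
$$I_\varepsilon(\nu)=(2\pi)^{-d}\int\tau(|\eta|\nu,\eta)\,\hat f_\varepsilon(\eta)\,\frac{d\eta}{|\eta|^2}.$$
In both dimensions, $\int_{|\eta|<1}\ell(\eta)|\eta|^{-2}d\eta=\infty$. So (12) gives $\operatorname{Re}(\gamma I_\varepsilon(\nu))\to\infty$, and hence
$$|I_\varepsilon(\nu)|\to\infty\qquad(\varepsilon\downarrow0).\tag{13}$$

**The case $p=1$.** In (2), take $\hat g$ supported in $|\xi|<\varepsilon/4$. This shows that, almost everywhere on that ball,
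$$\widehat{(I-W)f_\varepsilon}(\xi)=(2\pi)^{-d}\int\frac{\tau(\xi,\eta)\hat f_\varepsilon(\eta)}{|\xi|^2-|\eta|^2}\,d\eta.$$
Letting $\xi\to0$ gives $\|(I-W)f_\varepsilon\|_1\ge|I_\varepsilon(0)|$. By (13), $W$ is unbounded on $L^1$.

**The case $p=\infty$.** Let $B_R=\{|x|<R\}$ and $f_{\varepsilon,R}=f_\varepsilon*\mathbf 1_{B_R}\in\mathcal D$. Then $\|f_{\varepsilon,R}\|_\infty\le C$. Put
$$\lambda=|\eta|,\qquad A=\Big(\frac\lambda{2\pi R}\Big)^{(d-1)/2},\qquad\vartheta=\lambda R-\frac{(d-1)\pi}4.$$
As $R\to\infty$, for fixed $z$ and locally uniformly in $\lambda>0$,
$$\widehat{\mathbf 1_{B_R}}(\eta)=\frac2{\lambda A}\big(\sin\vartheta+o(1)\big),\qquad\Gamma_\lambda(Re_1-z)=\frac{iA}{2\lambda}\big(e^{i\vartheta-i\lambda z_1}+o(1)\big).$$
For $d=1$ these formulas are immediate. For $d=2$ they follow from $\widehat{\mathbf 1_{B_R}}=2\pi RJ_1(\lambda R)/\lambda$ and the classical asymptotics
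$$J_1(t)=\sqrt{\tfrac2{\pi t}}\big(\sin(t-\tfrac\pi4)+o(1)\big),\qquad\mathsf H_0^{(1)}(t)=\sqrt{\tfrac2{\pi t}}\big(e^{i(t-\pi/4)}+o(1)\big).$$

Integrate $A^{-1}\Gamma_\lambda(Re_1-z)$ against $\varphi_j(z)$, using $|\Gamma_\lambda(x)|\lesssim|x|^{-(d-1)/2}$. Dominated convergence applies on $|z|\le R/2$. The region $|z|>R/2$ contributes $O(R^{d-\delta})=o(1)$. Therefore
$$(\Gamma_\lambda*\varphi_j)(Re_1)\;\widehat{\mathbf 1_{B_R}}(\eta)=\frac{e^{2i\vartheta}-1}{2\lambda^2}\,\hat\varphi_j(\lambda e_1)+o(1).$$
Insert this in (3), with $\varepsilon$ fixed. The term containing $e^{2i\vartheta}$ tends to zero by the Riemann–Lebesgue lemma in $\lambda$. Thus
$$\lim_{R\to\infty}\big((I-W)f_{\varepsilon,R}\big)(Re_1)=-\tfrac12I_\varepsilon(e_1).$$
The functions $(I-W)f_{\varepsilon,R}$ are continuous, so (13) shows that $W$ is unbounded on $L^\infty$. The theorem is proved. ∎

## 7. Two remarks

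**The decay exponent is optimal for $d\ge3$.** Take $N=1$ and $\varphi=\langle x\rangle^{-d}$, which satisfies the derivative bounds with $\delta=d$. This function is a positive mixture of Gaussians, and $\hat\varphi$ is smooth and positive away from $0$. So $\operatorname{Im}F>0$, and the spectral hypothesis holds.

For Schwartz $f$, the intertwining relation $HW=WH_0$ gives
$$\langle Wf,\varphi\rangle\,R_0(-1)\varphi=R_0(-1)W(H_0+1)f-Wf.$$
If $W$ were bounded on $L^1$, the right side would be integrable. But $R_0(-1)\varphi\notin L^1$, so we would have $VW=0$, and $W$ would commute with $H_0$. Since $e^{itH_0}We^{-itH_0}\to I$ strongly as $t\to-\infty$, this forces $W=I$. Then $V=0$, a contradiction.

**The mixed terms in dimension two.** The closing remark of [2] conjectures that the low energy part of a mixed term, with exactly one factor of nonzero mean, is bounded on $L^\infty(\mathbb R^2)$. Propositions 3 and 5 confirm this: every term of (11) with $(j,k)\ne(1,1)$ is bounded on all $L^p$, with or without a smooth low energy cutoff.
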